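\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Non-locally free sheaves and strange duality]
{Non-locally free sheaves and Le Potier's strange duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of the theorem of G\"ottsche and Yuan on
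Le Potier's strange duality for $\PP^2$, $\PP^1\times\PP^1$ and
$\widehat\PP^2$. We bound the space of sections on the rank $2$ side by
restricting to non-locally free sheaves, and we write down a basis on the
rank $0$ side. No wallcrossing formula, modular form or vanishing theorem is
used. On the ruled surfaces the proof works for hyperelliptic curves of every
genus. We then deduce generating functions for $K$-theoretic Donaldson
invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is one of the complex surfaces $\PP^2$, $\PP^1\times\PP^1$ or
$\widehat\PP^2$ (the plane blown up in a point), and $K$ is its canonical
class. In the last two cases we call $X$ \emph{ruled} and fix a ruling
$\rho\colon X\to\PP^1$ with fibre class $F$. We define $G$ by $-K=2F+2G$, so
that $F^2=G^2=0$ and $F\cdot G=1$. We put $A=F$ if $X$ is ruled, and let $A$ be
the class of a line if $X=\PP^2$.

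Fix $\varepsilon\in\{0,1\}$ and a line bundle $L$ with $\varepsilon L\cdot A$
even. We consider the classes
\[
\gamma_k=(2,\ c_1=\varepsilon A,\ c_2=k),\qquad c=\gamma_n,\qquad
c^*=(0,\ L,\ \chi=-\tfrac{\varepsilon}{2}L\cdot A)
\]
in $K(X)$. They satisfy $\chi(\gamma_k\otimes c^*)=0$. For a polarization $H$
we denote by $M_H(c)$ and $M_H(c^*)$ the moduli spaces of semistable sheaves.

\subsection{Results on strange duality}
If $H$ is general for $c$ and $c^*$, the two moduli spaces carry determinant
line bundles $\mu(L):=\lambda(c^*)$ and $\lambda(c)$. Le Potier's conjecture
concerns the canonical map
\[
SD_{c,c^*}\colon H^0(M_H(c),\mu(L))^\vee\longrightarrow H^0(M_H(c^*),\lambda(c)).
\]

\begin{Theorem}\label{main}
Let $H$ be general for $c$ and $c^*$. Then $SD_{c,c^*}$ is an isomorphism in
each of the following cases.
\begin{enumerate}
\item[(I)] $X$ is ruled, $L=mF+2G$ with $m\ge2$, and either $c=(2,0,n)$ with
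$n\ge3$, or $c=(2,F,n)$ with $n\ge 2$ and $H=aF+bG$, $\frac ab>\frac12$.
\item[(II)] $X=\PP^2$, $L=3A$ and $c=(2,0,n)$ with $n\ge3$.
\item[(III)] $X=\PP^2$, $L=2A$ and $c=(2,A,n)$ with $n\ge1$.
\end{enumerate}
\end{Theorem}

The strange duality theorem of G\"ottsche and Yuan \cite{GY} consists of (II),
(III), and the part of (I) where $c_1=0$, $m\in\{2,3\}$ and
$\frac ab\ge\frac{m+2}{4}$. Their version for non-general $H$ is covered by
Remark~\ref{nongeneral}.

The proof in \cite{GY} begins by computing both dimensions. On the rank $2$
side it uses the wallcrossing formula of \cite{GNY}, indefinite theta
functions, blowup formulas, theta constant identities and a vanishing theorem.
On the rank $0$ side it uses the direct images computed in \cite{Y1}. With the
same numerical input, Yuan \cite{Y2} treated $m=4$, $c_1=0$ for suitable
polarizations. In \cite{Y3} she proved (II), and its analogue in every rank, by
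means of the Derksen--Weyman theorem on quivers; that proof does not address (I)
or (III). Earlier results on $\PP^2$ are due to Danila \cite{Da} and Abe
\cite{Abe}. We have not found the cases $m\ge5$ in the literature.

Our proof uses none of these results, and has two steps. In \S\ref{upper},
restriction to non-locally free sheaves reduces the rank $2$ side to the
sections that vanish at all such sheaves. On a space of extensions, a section of
this kind is a polynomial with at least as many known linear factors as its
degree. This gives an upper bound. In \S\ref{duality}, one triangular matrix
produces a basis of the rank $0$ side. The basis lies in the image of
$SD_{c,c^*}$, and its size equals the upper bound. Apart from foundational
material we quote only the irreducibility of Hilbert and Quot schemes of points
and of $M_H(c^*)$.

Several of the ideas have precedents. The use of non-locally free rank $2$
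sheaves (quasi-bundles) to prove strange dualities is due to Abe \cite{Abe}.
Multiplying theta sections by linear forms through passage to subsheaves is
taken from \cite[\S6]{GY}, as are the bundles $\E_T$ below with $|T|=2$. Proving
independence by a matrix of theta values is familiar from the case of curves
\cite{Bel}, \cite{MO}, and also occurs in \cite{GY}.

\subsection{Results on $K$-theoretic Donaldson invariants}
Define $P(t)$ by the following table.
\[
\begin{array}{c|c|c|c}
X&L&\varepsilon&P(t)\\ \hline
\text{ruled}&mF+2G&0,1&\frac12\big((1+t)^m+(-1)^\varepsilon(1-t)^m\big)\\
\PP^2&3A&0&1+t^2\\
\PP^2&2A&1&t\\ \hline
\text{ruled}&mF&0,1&1\\
\text{ruled}&mF+G&0&1\\
\PP^2&A,\ 2A&0&1
\end{array}
\]

\begin{Theorem}\label{gen}
Let $X,L,\varepsilon$ be as in the table and let $n\ge2-\varepsilon$. If $X$ is
ruled, assume that $H=aF+bG$ lies on no wall and that one of the following
holds.
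\begin{enumerate}
\item[(a)] $H$ lies in the chamber next to $F$.
\item[(b)] $m\ge0$ and $\frac ab\ge\frac{m+2}4$.
\item[(c)] $n$ is large with respect to $m$ and $H$, and $m\ge0$ if
$L\cdot F=2$.
\end{enumerate}
Then $\chi(M_H(\gamma_n),\mu(L))$ is the coefficient of $t^n$ in
$P(t)/(1-t)^{\chi(L)}$.
\end{Theorem}

With $t=\Lambda^4$ these are the formulas in the introduction of \cite{GY}. We
derive them in \S\ref{donaldson}, which is not needed for Theorem~\ref{main}. In
\cite{GY} the assertions (b) and (c) are stated for all $m$, but the proof uses
$m\ge0$. We make no claim for the excluded values, and (b) fails for some of
them. Indeed on $\PP^1\times\PP^1$ the space $M_H(2,F,1)$ is empty for $H$ near
$G$, while for $L=-2F$ the series is $1-t$.

\section{Background material}

\subsection{Determinant line bundles and strange duality}
A flat family $\E$ on $X\times S$ and a class $v\in K(X)$ give the line bundle
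$\lambda(v)=\det\big(p_!(\E\otimes v)\big)^{-1}$ on $S$. Thus $\lambda(v)$
exists on every stack of sheaves on $X$. If it descends from a stack of
semistable sheaves to the moduli space, it has the same sections on both (see
\cite[\S8.1]{HL}). Generality of $H$ serves only to ensure this descent. As
$c^*$ has rank $0$ and determinant $L$, for a point $x$ and a one-dimensional
vector space $Q$ we have, canonically and in families,
\begin{equation}\label{point}
\det R\Gamma(Q\otimes\oo_x\otimes c^*)=L_x.
\end{equation}
These are determinants of classes of rank $0$, so no signs arise when several
such factors are permuted.

Let $L$ be ample, let $\N$ be the stack of $H$-semistable sheaves of class
$c^*$, and let $\pi\colon\N\to|L|$ be the Fitting support map. For an ample
class on a toric del Pezzo surface, $\N$ is smooth and irreducible
(\cite{LP} for $\PP^2$, \cite[\S2]{MS} in general). In particular line bundles
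on smooth curves are dense in $\N$.

If $\E$ is torsion free of class $\gamma_k$ and $\G$ is pure of class $c^*$,
their higher Tor sheaves and $H^2(\E\otimes\G)$ vanish. So in families
$R\Gamma(\E\otimes\G)$ is locally given by a square matrix. Its determinant
$\theta(\E,\G)$ is a section of $\mu(L)\boxtimes\lambda(\gamma_k)$, which is
nonzero exactly where $H^0(\E\otimes\G)=0$. This section defines $SD_{c,c^*}$.
We write $\theta_\E=\theta(\E,-)\in H^0(\N,\lambda(\gamma_k))$.

Let $\tau_x\in H^0(|L|,\oo(1))$ be evaluation at $x\in X$. If $\E'$ is the
kernel of a surjection $\E\to\oo_x$, then, up to a nonzero scalar,
\begin{equation}\label{mult}
\lambda(\gamma_{k+1})=\lambda(\gamma_k)\otimes\pi^*\oo(1),\qquad
\theta_{\E'}=\tau_x\,\theta_\E .
\end{equation}
Indeed $R\Gamma(\oo_x\otimes^{\mathbf L}\G)$ is the restriction to $x$ of a
two-term locally free resolution of $\G$, whose determinant is the equation of
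$\pi(\G)$, and determinants are multiplicative in exact triangles.

\subsection{Change of stability}
Let $\M_k$ be the stack of torsion free sheaves of class $\gamma_k$ that are
slope semistable with respect to $A$. On a ruled surface this means that the
restriction to a general fibre is trivial. As $K\cdot A<0$, we have
$\Ext^2(\E,\E)=\Hom(\E,\E(K))^\vee=0$, so $\M_k$ is smooth of dimension
$-\chi(\E,\E)$. The same is true of the $H$-semistable stack. The advantage of
the stacks $\M_k$ is that the condition defining them depends only on
$\E^{\vee\vee}$. We put
\[
\Gamma_k=H^0(\M_k,\mu(L)).
\]

\begin{Lemma}\label{compare}
For $c$ and $H$ as in Theorem~\ref{main}, the stack $\M_n$ and the stack of
$H$-semistable sheaves of class $c$ agree outside codimension $2$. Hence
$H^0(M_H(c),\mu(L))=\Gamma_n$.
\end{Lemma}

\begin{proof}
Consider extensions of torsion free rank $1$ sheaves of fixed classes
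\begin{equation}\label{HN}
0\to\F_1\to\E\to\F_2\to0,\qquad \xi=c_1(\F_1)-c_1(\F_2).
\end{equation}
If $K-\xi$ is not effective, then $\Ext^2(\F_2,\F_1)=0$, and the stack of such
extensions has dimension $-\chi(\F_1,\F_1)-\chi(\F_2,\F_2)-\chi(\F_2,\F_1)$. The
sheaves $\E$ that occur therefore have codimension at least
\[
\nu(\xi):=-\chi(\F_1,\F_2)=\tfrac14(4n-c_1^2-\xi^2)-\tfrac12\,\xi\cdot K-1 .
\]

On $\PP^2$ all semistable sheaves lie in $\M_n$. An unstable sheaf in $\M_n$ has
$c_1=0$ and a filtration with $\xi=0$, and $\nu(0)=n-1\ge2$.

Let $X$ be ruled and $H=aF+bG$. An $H$-unstable sheaf in $\M_n$ has a filtration
with $\xi\cdot H\ge0\ge\xi\cdot F$. An $H$-semistable sheaf outside $\M_n$ has
one with $\xi\cdot F>0\ge\xi\cdot H$. In both cases $K-\xi$ is not effective,
and $\xi=\pm(\alpha F-\beta G)$ with $\beta\ge0$ even and $\alpha\ge\beta a/b$
an integer. The sign is $+$ if $\beta=0$. We find
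\begin{equation}\label{nu}
\nu\big(\pm(\alpha F-\beta G)\big)=n-1+\tfrac12\alpha\beta\pm(\alpha-\beta).
\end{equation}
If $\beta=0$, then $\alpha\equiv\varepsilon$ modulo $2$, so
$\nu\ge n-1+\varepsilon\ge2$. If $\beta>0$, then $\alpha\ge2$: either
$\frac ab>\frac12$, which is automatic on $\widehat\PP^2$, or
$X=\PP^1\times\PP^1$, $c_1=0$ and $\alpha$ is even. So
$\frac12\alpha\beta\ge\max(\alpha,\beta)$ and $\nu\ge n+1$.
\end{proof}

\subsection{Extensions}\label{ext}
We recall the Serre construction. For $j\in\Z$ put
\[
r=2j+\varepsilon,\qquad \ell=k+j(j+\varepsilon)A^2,\qquad
w=\tfrac r2\,L\cdot A .
\]
If $Z\subset X$ has length $\ell$, then $V_Z=\Ext^1(\I_Z(rA),\oo)$ parametrizes
extensions of class $\gamma_k$,
\begin{equation}\label{serre}
0\to\oo(-jA)\to\E\to\I_Z((j+\varepsilon)A)\to0 .
\end{equation}
We call a sheaf \emph{acyclic} if all its cohomology groups vanish. As
$\oo(-A)$ is acyclic,
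\begin{equation}\label{coh}
H^i\big(\E((j-1)A)\big)=H^i\big(\I_Z((r-1)A)\big)\quad\text{for all } i.
\end{equation}

The \emph{index} of a vector bundle $\E\in\M_k$ is the least $j$ with
$H^0(\E(jA))\ne0$. On $\PP^2$ it is nonnegative. A curve in the zero locus of a
nonzero section of $\E(jA)$ would have class a multiple of $A$, since in the
ruled case $\E$ is trivial on a general fibre. By minimality there is no such
curve. So a bundle of index $j$ has the form \eqref{serre}, and by \eqref{coh}
\begin{equation}\label{ineq}
H^0\big(\I_Z((r-1)A)\big)=0,\qquad\text{hence}\qquad \ell\ge h^0((r-1)A).
\end{equation}
In particular $\M_k$ is empty for $k<0$.

If $Z$ is reduced, the local extension class at $z\in Z$ is a linear form
\[
e_z\colon V_Z\to\oo(-K-rA)_z .
\]
The sheaf $\E$ is locally free at $z$ if and only if $e_z\ne0$, and
$\E^{\vee\vee}$ is an extension \eqref{serre} with $Z$ replaced by
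$Z'=\{z\mid e_z\ne0\}$. By Serre duality, the linear relations among the $e_z$
are the restrictions to $Z$ of the sections of $K+rA$ (cf.\ \cite[\S5.1]{HL}).

\section{An upper bound on the rank 2 side}\label{upper}

\subsection{Restriction to non-locally free sheaves}
Let $\Gamma_k^0\subset\Gamma_k$ be the space of sections that vanish at every
non-locally free sheaf. Put $\sigma_p=\dim\Sym^pH^0(L)$, with $\sigma_p=0$ for
$p<0$.

\begin{Proposition}\label{filtration}
$\dim\Gamma_n\le\sum_{k=0}^n\sigma_{n-k}\dim\Gamma_k^0$.
\end{Proposition}

\begin{proof}
Let $\Phi_k\subset\Gamma_n$ consist of the sections that vanish at all $\E'$
with $c_2(\E'^{\vee\vee})<k$. Then $\Phi_0=\Gamma_n$ and $\Phi_{n+1}=0$. It is
enough to embed $\Phi_k/\Phi_{k+1}$ into $\Gamma^0_k\otimes\Sym^pH^0(L)$, where
$p=n-k$.

Let $U\subset\M_k\times X^p$ be the open set of $(\E,x_1,\dots,x_p)$ such that
the $x_i$ are distinct and $\E$ is locally free at each of them. Its complement
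has codimension at least $2$. The choices of one-dimensional quotients of the
fibres $\E|_{x_i}$ form a $(\PP^1)^p$-bundle over $U$. It maps to $\M_n$ by
\[
\E'=\ker\Big(\E\to\bigoplus\nolimits_i\oo_{x_i}\Big).
\]
By \eqref{point}, the pullback of $\mu(L)$ comes from the line bundle
$\mu(L)\boxtimes L^{\boxtimes p}$ on $U$. So the pullback of $s\in\Gamma_n$
descends to $U$ and extends to $\M_k\times X^p$. It is symmetric in the $x_i$,
so it is an element $\bar s\in\Gamma_k\otimes\Sym^pH^0(L)$.

Let $s\in\Phi_k$. Since $\E'^{\vee\vee}=\E^{\vee\vee}$, we have
$\bar s\in\Gamma_k^0\otimes\Sym^pH^0(L)$. The scheme of length $p$ quotients of
a vector bundle on a smooth surface is irreducible \cite[Thm.~6.A.1]{HL}, so the
quotients supported at $p$ distinct points are dense in it. Thus $\bar s=0$ if
and only if $s\in\Phi_{k+1}$.
\end{proof}

\subsection{Sections vanishing at all non-locally free sheaves}
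For $X=\PP^2$ and $\varepsilon=1$, it is classical that $T_{\PP^2}(-1)$ is the
only point of $\M_1$. Then $\dim\Gamma_1^0\le1$, and we exclude this stack from
the next lemma.

\begin{Lemma}\label{poly}
Let $s\in\Gamma_k^0$, and let $j$ be the index of some bundle in $\M_k$.
\begin{enumerate}
\item Let $Z$ be reduced of length $\ell$, and assume that
\begin{equation}\label{good}
H^0(K+rA)=0\qquad\text{or}\qquad H^0\big(\I_Z((r-1)A)\big)=0 .
\end{equation}
Then $s$ defines a homogeneous polynomial of degree $w$ on $V_Z$, which is
divisible by $\prod_{z\in Z}e_z$.
\item If $\ell>w$, then $s$ vanishes at all bundles of index $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The $e_z$ are nonzero and pairwise independent. Indeed there are no
relations at all unless $X=\PP^2$ and $r\ge3$. In that case a relation involving
at most two points gives a curve of degree $r-3$ through the remaining points.
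Adding a conic would contradict \eqref{good}.

Next, an extension $\E$ lies in $\M_k$ unless at least two of the $e_z$ vanish.
On a ruled surface every extension is trivial on a general fibre. On $\PP^2$, if
$\E\notin\M_k$, then $H^0(\E^{\vee\vee}(-1))\ne0$, so
$H^0(\I_{Z'}(j+\varepsilon-1))\ne0$. If $r\le2$, this forces $r>0$ and
$Z'=\emptyset$, while $\ell\ge2$ by \eqref{ineq} and our exclusion. If $r\ge3$,
then $H^0(\I_Z(j+\varepsilon))=0$ by \eqref{good}, so $Z'$ omits at least two
points of $Z$.

The sequence \eqref{serre} trivializes $\mu(L)$ over $V_Z$. So $s$ is a function
on $V_Z$, defined outside codimension $2$, and hence a polynomial. For
$t\in\C^*$, the extensions $e$ and $te$ are isomorphic by a map that is $t$ on
$\oo(-jA)$ and the identity on the quotient. This map acts on $\mu(L)$ by
\[
t^{-\chi(\oo(-jA)\otimes c^*)}=t^w .
\]
Thus $s(te)=t^ws(e)$. Finally $s$ vanishes on each of the $\ell$ distinct
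hyperplanes $e_z=0$, because $s\in\Gamma_k^0$.

(2) By (1), $s$ vanishes on $V_Z$ for all reduced $Z$ satisfying \eqref{good}.
Condition \eqref{good} defines an open subset of the Hilbert scheme. Over it
$\Ext^2(\I_Z(rA),\oo)=H^0(\I_Z(K+rA))^\vee=0$, so the $V_Z$ form a vector
bundle, which carries a universal extension locally on the base. By
\eqref{ineq}, every bundle of index $j$ occurs in this family. The claim
follows, since reduced subschemes are dense in the Hilbert scheme \cite{Fo}.
\end{proof}

\begin{Proposition}\label{cusp}
In cases \textup{(I)--(III)}, $\dim\Gamma_k^0$ is at most the coefficient of
$t^k$ in $P(t)$, for every $k\ge 0$.
\end{Proposition}

\begin{proof}
For a bundle of index $j$ we have
\[
\ell\ge h^0((r-1)A)\ge w .
\]
The first inequality is \eqref{ineq}. The second reads $\max(r,0)\ge r$ in case
(I). It reads $\binom{r+1}2\ge\frac32r$ with $r\ge0$ even in case (II), and
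$\binom{r+1}2\ge r$ with $r\ge1$ odd in case (III). So $\ell=w$ is possible only
if $r=k$, and moreover $k\in\{0,2\}$ in case (II) and $k=1$ in case (III). By
Lemma~\ref{poly}(2), $\Gamma_k^0=0$ for all $k$ that do not arise in this way.
This settles (III).

It remains to treat (I) with $k\equiv\varepsilon$ modulo $2$, and (II) with
$k\in\{0,2\}$. Choose $j$ such that $r=k$. Then $\ell=h^0((r-1)A)=w$ and
$H^0(K+rA)=0$. A section $s\in\Gamma_k^0$ can be nonzero only at bundles of
index $j$. By Lemma~\ref{poly}(1), for $Z=\{z_1,\dots,z_\ell\}$ we have
\[
s|_{V_Z}=\varphi(z_1,\dots,z_\ell)\,e_{z_1}\cdots e_{z_\ell},
\]
and $\varphi$ determines $s$, again by the density of reduced subschemes. By
\eqref{point} the left side takes values in $\bigotimes_iL_{z_i}$. So $\varphi$
is a symmetric section of $(L+K+rA)^{\boxtimes\ell}$. It extends to all of
$X^\ell$, as the diagonals have codimension $2$.

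Evaluating a basis of $H^0((r-1)A)$ at the $z_i$ gives a determinant $\Delta$,
which is an alternating section of $((r-1)A)^{\boxtimes\ell}$. Its divisor is
reduced: it expresses that two points lie on one fibre in case (I), and that
three points are collinear in case (II). If $\Delta(Z)=0$, then by \eqref{coh}
no extension in $V_Z$ is a bundle of index $j$, so $\varphi(Z)=0$. Hence
$s\mapsto\varphi/\Delta$ is an injection
\[
\Gamma_k^0\hookrightarrow{\textstyle\bigwedge^{\ell}}\,H^0(L+K+A).
\]
In case (I) the target is $\bigwedge^kH^0((m-1)F)$, of dimension $\binom mk$. In
case (II) it is $\bigwedge^0H^0(A)$ or $\bigwedge^3H^0(A)$, of dimension $1$.
\end{proof}

\section{Le Potier's strange duality}\label{duality}

In this section we are in one of the cases (I)--(III). The curves in $|L|$ have
arithmetic genus $g=m-1$, $1$, $0$ respectively, and $P(1)=2^g$.

\subsection{A triangular matrix}

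\begin{Proposition}\label{triangle}
There exist bundles $\E_i\in\M_{k_i}$, $1\le i\le2^g$, with
$\sum_it^{k_i}=P(t)$, and an open set $B\subset|L|$ of reduced curves, with the
following properties.
\begin{enumerate}
\item The complement of $B$ has codimension at least $2$.
\item Every $C\in B$ carries stable line bundles $\G_1,\dots,\G_{2^g}$ of class
$c^*$ such that the matrix $\big(\theta(\E_i,\G_{i'})\big)$ is invertible.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Case \textup{(III)}.} Let $B$ be the set of reduced conics. Take
$\E_1=T_{\PP^2}(-1)$ and $\G_1=\oo_C(-1)$, which is stable. As $T_{\PP^2}(-2)$
and its Serre dual $T_{\PP^2}(-4)$ are acyclic, so is $\E_1\otimes\G_1$.

\emph{Case \textup{(II)}.} Let $B$ be the set of integral cubics. Let
$\E_1=\oo^2$, and let $\E_2$ be a locally free extension \eqref{serre} with
$j=1$ and $Z$ three non-collinear points. By \eqref{coh} and Serre duality,
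$\E_2$ and $\E_2(K)$ are acyclic, hence so is $\E_2|_C$. Take
$\G_1=\oo_C(p-p')$ for smooth points $p\ne p'$, and $\G_2=\oo_C$. The diagonal
entries are nonzero and $\theta(\E_1,\G_2)=0$.

\emph{Case \textup{(I)}.} Fix distinct fibres $f_1,\dots,f_m$. Let $B$ be the
set of integral curves with no singular point on any $f_i$. Here $L$ is very
ample and $\dim|L|=3m+2$. To be singular at a given point, or to contain a given
fibre, imposes three conditions. Any other curve outside $B$ is a sum of two
sections $C_1,C_2$ of $\rho$. As $\dim|C_i|=-K\cdot C_i-1$, such curves depend
on at most $2m+2$ parameters. This proves (1).

We index rows and columns by the subsets $T\subset\{1,\dots,m\}$ with
$|T|\equiv\varepsilon$ modulo $2$. Write $|T|=r=2j+\varepsilon$. Let $Z$ consist
of one point on each $f_i$ with $i\in T$, and let $\E_T\in\M_r$ be a locally
free extension \eqref{serre}. Since $\rho_*\I_Z(rF)=\oo_{\PP^1}$, generated by
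the equation of $\bigcup_{i\in T}f_i$, we get from \eqref{serre} and
\eqref{coh}:
\begin{enumerate}
\item[(i)] $\E_T((j-1)F)$ is acyclic;
\item[(ii)] $\rho_*\E_T(jF)=\oo_{\PP^1}^2$, and the evaluation map
$\oo_X^2\to\E_T(jF)$ drops rank exactly along the $f_i$ with $i\in T$.
\end{enumerate}
Given $C\in B$, choose points $p_i\in C\cap f_i$, and put
\[
\G_T=\oo_C\Big(uF-\sum_{i\notin T}p_i\Big),\qquad u=j-1+m-r .
\]
This line bundle has degree $g-1-\varepsilon$, so it is of class $c^*$. It is
stable because $C$ is integral. We compute $H^0(\E_S\otimes\G_T)$ for
$|S|\le|T|$.

If $|S|<|T|$, then $\E_S((j-1)F)$ has a section that is nonzero on $C$, by (ii).
As $\G_T\supset\oo_C((j-1)F)$, we get $\theta(\E_S,\G_T)=0$.

Let $|S|=|T|$. Since $L+K=(m-2)F$, the bundle $\E_S(uF-L)$ is Serre dual to
$\E_S((j-1)F)$, so it is acyclic by (i). Hence, by (ii),
\[
H^0(\E_S(uF)|_C)=H^0(\E_S(uF))=\C^2\otimes H^0(\PP^1,\oo(m-r-1)).
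\]
The space $H^0(\E_S\otimes\G_T)$ is the kernel of evaluation at the $m-r$ points
$p_i$, $i\notin T$. Evaluation at their images in $\PP^1$ identifies
$H^0(\oo(m-r-1))$ with $\C^{m-r}$. So this kernel is the direct sum of the
kernels of the maps $\C^2\to\E_S(jF)|_{p_i}$, $i\notin T$. By (ii) it vanishes
exactly when $S\subset T$, that is, when $S=T$.

Thus the matrix is triangular with nonzero diagonal.
\end{proof}

\subsection{Proof of strange duality}

\begin{Proposition}\label{basis}
For every $n$,
\[
H^0(\N,\lambda(\gamma_n))=
\bigoplus_{i=1}^{2^g}\ \theta_{\E_i}\cdot H^0(|L|,\oo(n-k_i)).
\]
\end{Proposition}

\begin{proof}
The right side maps to the left by \eqref{mult}. Let $C\in B$ be smooth. On the
variety $\operatorname{Pic}^{g-1-\varepsilon}(C)$, the bundle
$\lambda(\gamma_n)$ is the determinant bundle of a rank $2$ class on $C$. So it
is numerically twice the theta divisor, and its space of sections has dimension
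$2^g$. By Proposition~\ref{triangle} the $\theta_{\E_i}$ restrict to a basis of
this space. In particular the sum is direct.

Let $s\in H^0(\N,\lambda(\gamma_n))$. Over each smooth $C\in B$ we can write
uniquely $s=\sum_i a_i(C)\theta_{\E_i}$, with $a_i(C)$ in the fibre of
$\oo(n-k_i)$ at $C$. Now let $C_0\in B$ be arbitrary. The bundles $\G_{i'}$ on
$C_0$ are given by divisors supported at smooth points. Moving these points
holomorphically with the curve, we extend them to stable line bundles
$\G_{i'}(C)$ for $C$ near $C_0$. The linear system
\[
s(\G_{i'}(C))=\sum\nolimits_i a_i(C)\,\theta(\E_i,\G_{i'}(C)),
\qquad 1\le i'\le2^g,
\]
has invertible matrix near $C_0$. So the $a_i$ extend to holomorphic sections
over $B$, and then over $|L|$ by Hartogs' theorem. The identity
$s=\sum_i a_i\theta_{\E_i}$ holds on a dense subset of $\N$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
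By Lemma~\ref{compare}, $SD_{c,c^*}$ is the map
$\Gamma_n^\vee\to H^0(\N,\lambda(\gamma_n))$ given by $\theta$ on
$\M_n\times\N$. It sends evaluation at $\E\in\M_n$ to $\theta_\E$. Take for $\E$
the kernel of a surjection
$\E_i\to\oo_{x_1}\oplus\dots\oplus\oo_{x_{n-k_i}}$, where the points are
distinct. By \eqref{mult},
\[
\theta_\E=\tau_{x_1}\cdots\tau_{x_{n-k_i}}\,\theta_{\E_i}.
\]
These products of linear forms span $H^0(|L|,\oo(n-k_i))$. So by
Proposition~\ref{basis} the map $SD_{c,c^*}$ is surjective, and its target has
dimension $\sum_i\sigma_{n-k_i}$. By Propositions~\ref{filtration} and
\ref{cusp}, its source has dimension at most $\sum_i\sigma_{n-k_i}$. Hence it is
an isomorphism.
\end{proof}

\begin{Remark}\label{nongeneral}
The estimate in Lemma~\ref{compare} does not need $H$ to be general, and it
applies to every sheaf of $\M_n$ that is not $H$-slope stable. So for $H$ not
$c$-general the theorem still holds, with $M_H(c)$ replaced by any open set that
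contains the stable locus and to which $\mu(L)$ descends.
\end{Remark}

\section{$K$-theoretic Donaldson invariants}\label{donaldson}

We now prove Theorem~\ref{gen}. If $X$ is ruled, write $L=mF+qG$. A \emph{wall}
is the set of ample classes orthogonal to some $\xi\equiv c_1$ modulo $2$ with
$-4n\le\xi^2<0$, and the \emph{chambers} are the components of the complement of
the walls.

\subsection{Sections}

\begin{Lemma}\label{h0}
For $X,L,\varepsilon$ as in the table, with $m\ge2$ if $X$ is ruled,
\[
\sum_{n\ge0}\dim\Gamma_n\,t^n=\frac{P(t)}{(1-t)^{\chi(L)}} .
\]
\end{Lemma}

\begin{proof}
Here $\chi(L)=h^0(L)$. For the first three rows, \S\ref{upper} gives the upper
bound, and \S\ref{duality} shows for every $n$ that the rank of the pairing
$\theta$ on $\M_n\times\N$ attains it.

In the other rows $w\le0$ for $r\le0$, and $w<h^0((r-1)A)$ for $r>0$. So
$\Gamma_k^0=0$ for $k>0$ by Lemma~\ref{poly}. By \S\ref{ext}, the stack $\M_0$
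consists of $\oo^2$ if $X=\PP^2$, and of pullbacks of bundles on $\PP^1$ if $X$
is ruled. Thus $\E_0=\oo\oplus\oo(\varepsilon A)$ is a dense point of $\M_0$,
and Proposition~\ref{filtration} gives $\dim\Gamma_n\le\sigma_n$. A general
$C\in|L|$ is a disjoint union of smooth rational curves. The line bundle $\G$ of
degree $-1$ on each of them has $\theta(\E_0,\G)\ne0$. Applying \eqref{mult} to
subsheaves of $\E_0$, we see that the sections $\theta(-,\G)\in\Gamma_n$ span a
space of dimension at least $\sigma_n$.
\end{proof}

\subsection{The plane and the chamber next to $F$}
Let $M=M_H(\gamma_n)$, where $X=\PP^2$ or $H$ lies in the chamber next to $F$.

First let $X$ be ruled and $\varepsilon=n=1$. Then $M$ is a smooth curve. It
consists of the $\E\in\M_1$ with $H^0(\E^{\vee\vee}(-F))=0$. By \S\ref{ext}
these are the nonsplit extensions of $\I_x(F)$ by $\oo$, and there is one for
each $x\in X$. By (ii) in the proof of Proposition~\ref{triangle}, two points
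give the same bundle exactly when they lie on the same fibre. So the resulting
map $X\to M$ is $\rho$. By \eqref{point} and the description of $e_x$, the
pullback of $\mu(L)$ is $L+\frac q2(K+F)=(m-\frac q2)F$. Hence
$\chi(M,\mu(L))=m+1-\frac q2$, as claimed.

\begin{Lemma}\label{canonical}
In all other cases $H^0(M,\mu(L))=\Gamma_n$ and $\omega_M=\mu(2K)$.
\end{Lemma}

\begin{proof}
The canonical bundle of the semistable stack is $\mu(2K)$, and it agrees with
$\omega_M$ on the stable locus (see \cite[\S8.3]{HL}, \cite[\S1]{GNY}). Strictly
semistable points occur only for $c_1=0$ and $n$ even, and have codimension
$2n-3$. In view of Lemma~\ref{compare}, only the case $c_1=0$, $n=2$ remains.

In that case the Luna slice at $\I_x\oplus\I_y$, $x\ne y$, is $\C^4\times\C^2$,
where $\C^*$ acts on the last two coordinates $y_1,y_2$ with weights $1,-1$.
Contracting $dy_1\wedge dy_2$ with the vector field of the action gives
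$d(y_1y_2)$. So $\omega_M=\mu(2K)$ also at these points, hence outside
codimension $2$, hence everywhere.

By \eqref{nu} and $\nu(0)=1$, the two stacks of Lemma~\ref{compare} now differ
in codimension $1$ only by the irreducible locus $D\subset\M_2$ of extensions of
$\I_Z$ by $\oo$, with $Z$ of length $2$. Suppose that $s\in H^0(M,\mu(L))$ has a
pole of order $p>0$ along $D$. The determinant of $R\Gamma(\E)$ is a nonzero
section $\delta$ of $\lambda(\oo)$ on $\M_2$, and it vanishes along $D$ to some
order $p'>0$. Then $s^{p'}\delta^{p}$ is regular on $\M_2$ and generically
nonzero on $D$. The scaling argument of Lemma~\ref{poly} shows that on $V_Z$ it
is a homogeneous polynomial of degree $-\chi(p'c^*+p\,\oo)=-p$. This is
impossible.
\end{proof}

The space $M$ is a good quotient of a smooth variety, so it has rational
singularities \cite{Bou}. If $X$ is ruled, take $m$ so large that $L-2K$ lies in
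the chamber next to $F$. Then $\mu(L-2K)$ is nef and big on $M$, because a power
of it defines the birational morphism to the Donaldson--Uhlenbeck space
\cite[\S8.2]{HL}. The Kawamata--Viehweg vanishing theorem and
Lemma~\ref{canonical} give $\chi(M,\mu(L))=\dim\Gamma_n$. With Lemma~\ref{h0}
this proves Theorem~\ref{gen} for $\PP^2$, and proves (a) for large $m$. For
fixed $n$ both sides in (a) are polynomials in $m$, so (a) holds for all $m$.

\subsection{Other polarizations}
A wall between $H=aF+bG$ and $F$ is given by $\xi=\alpha F-\beta G$, with
$\beta\ge2$ even, $\alpha>\beta a/b$ and $\alpha\beta\le2n$. Assume that
$\nu(\pm\xi)>0$. By \cite{EG} and \cite{FQ}, crossing the wall changes the
moduli space by finitely many flips of the following kind. The nonsplit
extensions \eqref{HN}, with fixed classes of $\F_1$ and $\F_2$, form a
$\PP^{\nu(-\xi)-1}$-bundle of codimension $\nu(\xi)$ in the smooth locus. It is
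blown up, and the exceptional divisor $E$ is blown down to the locus of
extensions in the opposite order.

The bundle $\mu(L)$ has degree $d=-\frac12L\cdot\xi$ on the fibres of the first
locus, and degree $-d$ on those of the second. So its two pullbacks differ by
$dE$. For the blowup of a smooth centre of codimension $\nu$, the derived direct
image of $\oo(iE)$ is $\oo$ when $0\le i<\nu$. Hence the flip preserves the
cohomology of $\mu(L)$ if $-\nu(-\xi)<d<\nu(\xi)$. By \eqref{nu} this condition
is
\begin{equation}\label{window}
\big|(q+2)\alpha-(m+2)\beta\big|+2<2n+\alpha\beta .
\end{equation}
The right side is at least $2\alpha\beta$.

Suppose that $m\ge0$ and $\alpha>\frac{m+2}2$. Then $\alpha\ge2$, so
$\nu(\pm\xi)>0$. Both $(q+2)\alpha$ and $(m+2)\beta$ lie between $4$ and
$2\alpha\beta$, so \eqref{window} holds. Under the hypothesis (b) this applies
to all walls between $H$ and $F$. Thus (b) follows from (a).

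If $q\le1$ and $m$ is arbitrary, \eqref{window} holds as soon as
$\alpha>2|m+2|+2$. So in the situation of (c), our conditions can fail only for
bounded $\alpha$. Since $\beta<\alpha b/a$, this leaves a finite set of classes
$\xi$, independent of $n$. For these, $\nu(\pm\xi)>0$ and \eqref{window} hold
when $n$ is large. This proves (c) and completes the proof of
Theorem~\ref{gen}.\qed

\begin{thebibliography}{GNY}

\bibitem[Abe]{Abe} T.~Abe, \emph{Deformation of rank 2 quasi-bundles and some
strange dualities for rational surfaces}, Duke Math. J. 155 (2010), 577--620.

\bibitem[Bel]{Bel} P.~Belkale, \emph{The strange duality conjecture for generic
curves}, J. Amer. Math. Soc. 21 (2008), 235--258.

\bibitem[Bou]{Bou} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients
par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[Da]{Da} G.~Danila, \emph{R\'esultats sur la conjecture de dualit\'e
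\'etrange sur le plan projectif}, Bull. Soc. Math. France 130 (2002), 1--33.

\bibitem[EG]{EG} G.~Ellingsrud, L.~G\"ottsche, \emph{Variation of moduli spaces
and Donaldson invariants under change of polarization}, J. Reine Angew. Math.
467 (1995), 1--49.

\bibitem[Fo]{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic surface},
Amer. J. Math. 90 (1968), 511--521.

\bibitem[FQ]{FQ} R.~Friedman, Z.~Qin, \emph{Flips of moduli spaces and
transition formulas for Donaldson polynomial invariants of rational surfaces},
Comm. Anal. Geom. 3 (1995), 11--83.

\bibitem[GNY]{GNY} L.~G\"ottsche, H.~Nakajima, K.~Yoshioka, \emph{$K$-theoretic
Donaldson invariants via instanton counting}, Pure Appl. Math. Q. 5 (2009),
1029--1111.

\bibitem[GY]{GY} L.~G\"ottsche, Y.~Yuan, \emph{Generating functions for
$K$-theoretic Donaldson invariants and Le Potier's strange duality},
arXiv:1512.06648.

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of
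sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[LP]{LP} J.~Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur
le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.

\bibitem[MO]{MO} A.~Marian, D.~Oprea, \emph{The level-rank duality for
non-abelian theta functions}, Invent. Math. 168 (2007), 225--247.

\bibitem[MS]{MS} D.~Maulik, J.~Shen, \emph{Cohomological $\chi$-independence for
moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. 27
(2023); arXiv:2012.06627.

\bibitem[Y1]{Y1} Y.~Yuan, \emph{Determinant line bundles on moduli spaces of
pure sheaves on rational surfaces and strange duality}, arXiv:1005.3201.

\bibitem[Y2]{Y2} Y.~Yuan, \emph{Strange duality on rational surfaces II: higher
rank cases}, arXiv:1703.06665.

\bibitem[Y3]{Y3} Y.~Yuan, \emph{Strange duality on $\PP^2$ via quiver
representations}, arXiv:1807.09172.

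\end{thebibliography}

\end{document}
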